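\documentclass[leqno,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\title{\bf Superoscillations, entire potentials and the persistence problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the potentials under which superoscillations persist, among all measurable $V:\R\to\R$ whose oscillation on $[x,x+1]$ is $O(1+|x|)$. This class contains every bounded potential, as well as the electric and harmonic ones. Persistence holds if and only if $V=V_0+w'$, where $V_0$ is entire with at most quadratic growth in each horizontal strip and $w$ decays faster than any exponential. In particular, when $V=o(x^2)$, superoscillations either persist forever or are lost at once. We prove a corresponding sufficient condition in any dimension, which covers Coulomb potentials. We also show that a polynomial anharmonic oscillator destroys every superoscillating sequence. The main tool is a rigidity property: if polynomials are almost band-limited for a Schr\"odinger operator, then its potential is almost holomorphic.
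\end{abstract}

\section{Introduction}

A band-limited function may oscillate, on an arbitrarily long interval, faster than any of its Fourier components. Such {\it superoscillations} came out of the theory of weak measurements \cite{AAV}, and their mathematical theory is presented in \cite{Memoir}. The model is the sequence
\begin{equation}\label{FN}
F_N(z,\omega)=\Big(\cos\frac zN+i\omega\sin\frac zN\Big)^N
=\sum_{\nu=0}^N\binom N\nu\Big(\frac{1+\omega}2\Big)^{N-\nu}\Big(\frac{1-\omega}2\Big)^{\nu}e^{i(1-2\nu/N)z}.
\end{equation}
Its frequencies lie in $[-1,1]$, yet for every $\omega\in\R$ it tends to $e^{i\omega z}$ in the space $A_1(\C)$ of entire functions of exponential type. Given a real potential $V$, let $\phi^\omega$ be the solution of
$$
\Big(i\frac{\partial}{\partial t}+\frac{\partial^2}{\partial x^2}\Big)\phi=V(x)\,\phi,\qquad \phi(0,x)=e^{i\omega x}.
$$
A question going back to Aharonov is whether superoscillations survive this evolution, that is, whether
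\begin{equation}\label{shift}
\lim_{N\to\infty}\sum_{\nu=0}^N\binom N\nu\Big(\frac{1+\omega}2\Big)^{N-\nu}\Big(\frac{1-\omega}2\Big)^{\nu}\phi^{1-2\nu/N}=\phi^\omega\qquad\text{for all }\omega\in\R.
\end{equation}
When this is so, one speaks of a {\it supershift}, or says that superoscillations {\it persist}.

\vskip 2mm\noindent
Persistence has been established for the free particle \cite{BP,ACSST}, for the harmonic oscillator and other quadratic Hamiltonians \cite{BCSS,HPOS}, for the centrifugal potential \cite{CSSY22}, for point interactions \cite{ABCS20}, and for some further explicit models (see \cite{PW} and the account in \cite{Sch}). The most general results known to us are those of Aharonov, Behrndt, Colombo and Schlosser \cite{ABCS22} and of Schlosser \cite{Sch}. They give sufficient conditions which bear on the Green's function: it should extend holomorphically to a sector, with suitable bounds. These conditions have been verified in cases where that function can be computed. Colombo, Sabadini, Struppa and Yger \cite{CSSY} took up smooth periodic potentials, for which it cannot. They obtained \eqref{shift} for truncated solutions, and left open whether \eqref{shift} itself can hold in the sense of distributions.

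\vskip 2mm\noindent
The purpose of this paper is to give a necessary and sufficient condition on the potential itself. We allow any measurable $V$ such that
\begin{equation}\label{adm}
|V(x)-V(x')|\le C(1+|x|)\qquad\text{whenever }|x-x'|\le1,
\end{equation}
so that no smoothness, decay or periodicity is assumed. We will show (Theorem \ref{main}) that superoscillations persist on some time interval if and only if
\begin{equation}\label{crit}
V=V_0+w',\qquad
\begin{cases}
V_0\text{ entire, real on }\R,\text{ and }O(1+|z|^2)\text{ in each strip }|\Im z|\le A,\\
w(x)=O(e^{-B|x|})\text{ for every }B>0.
\end{cases}
\end{equation}
Under \eqref{crit}, every sequence which converges in $A_1(\C)$ evolves into a locally uniformly convergent one, and it does so for all times if $V=o(x^2)$. Conversely, \eqref{crit} holds as soon as the sums in \eqref{shift} remain bounded, as distributions of a fixed order, near a single point of the line $t=0$. For instance, superoscillations persist under $\cos\big(x\log^\gamma(2+x^2)\big)$, $\gamma\ge0$, exactly when $\gamma<1$. They are lost under $e^{-|x|}\sin x^2$, and they are not affected by a bounded perturbation with compact support. As for potentials that grow faster than \eqref{adm} permits, Theorem \ref{anh} shows that no superoscillating sequence survives in a polynomial anharmonic oscillator.

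\vskip 2mm\noindent
The mechanism is the following. The function $F_N$ reaches the size $|\omega|^N$ at $y=\pi N/2$. A particle at rest there needs a momentum of order $y$ to get to the origin in bounded time, so the amplitude of such a transfer has to be $O(e^{-By})$ for every $B$. This is a nonlinear condition on $V$, since momentum may be received in many small portions. In \textsection\ref{s2} we prove, in any dimension, that \eqref{crit} is sufficient. We combine Cauchy estimates for the iterates of the Hamiltonian, as in the theory of analytic vectors \cite{KN}, with Davies' method of exponential weights \cite{Dav}. In \textsection\ref{s3} we deduce from persistence that, near $y$, polynomials are band-limited for the Hamiltonian up to an error $e^{-By}$. In \textsection\ref{s4}, which is the heart of the paper, we show that this forces $V$ to be exponentially close to a function holomorphic in a large disc. Two classical devices of inverse problems enter there: transmutation kernels \cite{Mar}, and the recovery of a coefficient from a non-vanishing initial datum \cite{BK}. The conclusions are drawn in \textsection\ref{s5}.

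\section{Evolving entire functions of exponential type}\label{s2}

We first say how data which are not square integrable are made to evolve. For $F$ entire in $\C^d$, let $\|F\|_B=\sup|F(z)|e^{-B|z|}$. Convergence in $A_1(\C^d)$ means convergence for one of these norms. A quantity depending on $x$ is {\it superexponentially small} if it is $O(e^{-B|x|})$ for every $B$.

Fix a Gevrey function $\theta$ on $\R^d$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$, with $|\partial^\alpha\theta|\le C^{|\alpha|+1}|\alpha|^{3|\alpha|/2}$. If $H$ is self-adjoint in $L^2(\R^d)$ and $f\in L^2_{\rm loc}$, we set
\begin{equation}\label{defU}
U(t)f=\lim_{k\to\infty}e^{-itH}\big(\theta(2^{-k}\,\cdot)f\big)
\end{equation}
whenever the limit exists in the sense of distributions.

\begin{definition}
A measurable function $V:\R\to\R$ is {\it admissible} if it satisfies \eqref{adm}.
\end{definition}

For such a potential, $V_1(x)=\int_x^{x+1}V$ satisfies
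\begin{equation}\label{V1}
|V-V_1|+|V_1'|\le C(1+|x|),\qquad |V|+|V_1|\le C(1+x^2).
\end{equation}
Hence $H=-\partial_x^2+V$ is essentially self-adjoint on $\mathscr D(\R)$ \cite{FL}. Moreover $e^{-itH}$ acts on $\Sigma=\{u\in H^1(\R)\,;\,xu\in L^2\}$ with norm at most $Ce^{C|t|}$ (compare \cite{FL,RS}). Indeed, for the truncations $V1_{[-k,k]}$ this follows, uniformly in $k$, from the conservation of energy, the inequality $|\frac d{dt}\|xu\|_2|\le2\|u'\|_2$ and Gronwall's lemma, and one then takes strong limits. By duality, \eqref{defU} exists in $\Sigma'$ for each $f\in L^\infty(\R)$, and
\begin{equation}\label{Sig}
\|U(t)f\|_{\Sigma'}\le Ce^{C|t|}\|f\|_\infty .
\end{equation}
This defines $\phi^\omega$, and the sum in \eqref{shift} is $U(t)F_N(\cdot,\omega)$.

\begin{lemma}\label{cauchy}
If $Q$ and $g$ are holomorphic in the polydisc of $\C^d$ with center $z_0$ and radius $\rho$, then
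$$
|(-\Delta+Q)^jg(z_0)|\le\big(2d\,j^2\rho^{-2}+\sup|Q|\big)^j\sup|g|.
$$
\end{lemma}

\begin{proof}
Apply Cauchy's inequalities $j$ times, reducing the radius by $\rho/j$ each time.
\end{proof}

\begin{theorem}\label{suff}
Let $H$ be a self-adjoint operator in $L^2(\R^d)$ which acts on $\mathscr D(\{|x|>R_0\})$ as $-\Delta+V$, with $V$ real and $|V(x)|\le C|x|^2$. Suppose that $V=V_0+\operatorname{div}w$ for $|x|>R_0$, with $V_0$ real and $w$ superexponentially small. Suppose also that there is $q>0$ such that, for each $A>0$, the function $V_0$ extends holomorphically to some set $\{|\Re z|>R_A,\ |\Im z|<A\}$, on which $|V_0(z)|\le q^2|\Re z|^2$.

Let $T=c_d/q$, where $c_d=1/(26\sqrt{64+2d})$. Then $U(t)F$ exists for $F\in A_1(\C^d)$ and $|t|\le T$, and for each $B$ and each compact set $K$,
$$
\sup_{|t|\le T}\|U(t)F\|_{L^2(K)}\le C_{B,K}\|F\|_B .
$$
If $d=1$ and $H=-\partial_x^2+V$ with $V$ admissible, the same holds for the uniform norm on $K$.
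\end{theorem}

\begin{proof}
Let $B\ge1$ and $\|F\|_B=1$. For large $y$, let $f=(\theta(\cdot/2y)-\theta(\cdot/y))F$, which is supported in $\{y\le|x|\le4y\}$. It suffices to show that the norm of $e^{-itH}f$ on $K$ is at most $e^{-y}$, and to sum over $y=2^k$. Put
$$
H_0=-\Delta+V_01_{\{y/8\le|x|\le8y\}},\quad \Lambda^2=(64+2d)q^2y^2,\quad n=\lceil20By\rceil,\quad \tau=\frac n{10\Lambda^2}.
$$
Then $H_0\ge-\Lambda^2$ and $T=y/(26\Lambda)$.

To compute $H_0^jf(x_0)$ for $j\le n$, we may replace the cutoff by its Taylor polynomial of degree $2n$ at $x_0$. This polynomial is $e^{O(\sqrt y)}$ on the polydisc of radius $40B/q$. Lemma \ref{cauchy} thus gives $\|H_0^jf\|_2\le e^{5By}\Lambda^{2j}$ for $j\le n$. The function $g=\sum_{j<n}\tau^jH_0^jf/j!$ is supported in $\operatorname{Supp}f$, satisfies $\|g\|_2\le e^{5By+n/10}$, and
$$
\|f-e^{-\tau H_0}g\|_2=\Big\|\int_0^\tau\frac{s^{n-1}}{(n-1)!}\,e^{-sH_0}H_0^nf\,ds\Big\|_2\le e^{5By+n/10}\frac{(n/10)^n}{n!}\le e^{5By-n}.
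$$

Let $\zeta=\tau+it$ and let $\psi$ be real and bounded, with $|\nabla\psi|\le\mu$. The real part of the quadratic form of $\zeta e^{\psi}H_0e^{-\psi}$ at a unit vector $v$ is at least
$$
\tau(\|\nabla v\|_2^2-\mu^2-\Lambda^2)-2|t|\mu\|\nabla v\|_2\ge-\tau\Lambda^2-\mu^2|\zeta|^2/\tau .
$$
The set $E=\{|x|\le y/2\}\cup\{|x|\ge5y\}$ is at distance at least $y/2$ from $\operatorname{Supp}g$. Taking $\psi=\mu\min(y/2,\operatorname{dist}(\cdot,\operatorname{Supp}g))$ and optimizing in $\mu$, we get for $|t|\le T$
$$
\|1_Ee^{-\zeta H_0}g\|_2\le\exp\Big(\tau\Lambda^2-\frac{y^2\tau}{16|\zeta|^2}\Big)\|g\|_2\le e^{n/10-2n}\|g\|_2 .
$$
Therefore $u(t)=e^{-itH_0}f$ satisfies $\|1_Eu\|_2\le2e^{5By-n}$. It also satisfies $\|u\|_{H^2}\le Cy^2e^{5By}$.

Let $\chi$ be a smooth cutoff at scale $y$, equal to $1$ for $y/3\le|x|\le6y$ and supported in $\{y/4\le|x|\le7y\}$. Then
$$
(i\partial_t-H)(\chi u)=[\Delta,\chi]u-\chi u\operatorname{div}w
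$$
has norm at most $y^Ce^{5By-n}$ in $H^{-1}$. By interior elliptic regularity, $(H+i)^{-1}$ maps $L^2$ into $H^1(\{y/8<|x|<8y\})$ with norm $O(y)$. By duality and Duhamel's formula, $D=e^{-itH}f-\chi u$ satisfies $\|(H-i)^{-1}D\|_2\le y^Ce^{5By-n}$. Since $\|(H+i)D\|_2\le y^Ce^{5By}$, it follows that $\|D\|_2\le y^Ce^{5By-n/2}$. This proves the first assertion, because $\chi=0$ near $K$.

For the last one, $\|D''\|_{L^2}\le y^Ce^{5By}$ near $K$, so that $\sup_K|D|\le y^Ce^{5By-3n/8}$ by interpolation.
\end{proof}

\begin{remark}
Nothing is required of $H$ in the ball $|x|\le R_0$. Superoscillations therefore persist for all times, in $L^2_{\rm loc}$, under Coulomb or Yukawa potentials with finitely many centers, under compactly supported barriers of any shape, and under finitely many point interactions.
\end{remark}

\section{Bounded evolutions and band-limited approximation of polynomials}\label{s3}

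In this section $V$ is admissible. Given $T>0$, a nonempty open interval $J$ of length at most $1$ and $m\in\N^*$, consider on $L^\infty(\R)$ the continuous seminorm
$$
\mathfrak p_m(f)=\sup\Big\{\Big|\int_0^\infty\langle U(t)f,\Phi(t,\cdot)\rangle\,dt\Big|\,;\ \Phi\in\mathscr D(]-T,T[\times J),\ \|\Phi\|_{\mathscr C^m}\le1\Big\}.
$$
We denote by $\mathscr O_M$ the space of smooth functions each of whose derivatives grows at most polynomially.

\begin{definition}\label{weak}
Superoscillations are {\it weakly stable} under $V$ if, for some $T$, $J$ and $m$,
$$
\sup_N\mathfrak p_m\big(F_N(\cdot,\omega)\big)<+\infty\qquad\text{for each }\omega\in\R.
$$
When $V\in\mathscr O_M$, the order $m$ is allowed to depend on $\omega$.
\end{definition}

By the Banach--Steinhaus theorem, for $V\in\mathscr O_M$ weak stability follows from \eqref{shift} in $\mathscr D'([0,T[_t\times\R_x)$, which is the mode of convergence used in \cite{CSSY}. We assume weak stability throughout the section. The next lemma extracts from $F_N$ functions which peak near $\pi N/2$.

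\begin{lemma}\label{peak}
Let $f_{N,l}(x)=\sin^{N-l}(x/N)\cos^l(x/N)$. For each $\beta>0$ there is $m$ such that $\mathfrak p_m(f_{N,l})\le e^{-\beta N}$ for all large $N$ and all $0\le l\le N/2$. If the order in Definition \ref{weak} does not depend on $\omega$, then $m$ does not depend on $\beta$.
\end{lemma}

\begin{proof}
Let $\Omega>1$. For suitable $m$ and $C$, the compact set of those $\omega\in[0,\Omega]$ for which $\sup_N\mathfrak p_m(F_N(\cdot,\omega))\le C$ has measure larger than $\Omega/2$. It then contains points $\omega_0,\dots,\omega_N$ with $|\omega_i-\omega_j|\ge|i-j|\Omega/(2N)$. As $F_N$ is a polynomial of degree $N$ in $\omega$, Lagrange's formula gives
$$
\mathfrak p_m(F_N(\cdot,\omega))\le C(8N)^N/N!\le C\,22^N\qquad(\omega\in\C,\ |\omega|=\Omega).
$$
The coefficient of $\omega^{N-l}$ is $\binom Nli^{N-l}f_{N,l}$. Hence $\mathfrak p_m(f_{N,l})\le C\,22^N\Omega^{-N/2}$, and we take $\Omega$ large.
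\end{proof}

\begin{definition}
Let $Q$ be bounded on an interval, or holomorphic in a domain. A {\it $Q$-chain} is a sequence $(g_j)_{j\ge0}$ of functions on that set such that $-g_j''+Qg_j=g_{j+1}$.
\end{definition}

A bound $|g_j|\le C\Lambda^{2j}$ is a local way of saying that $g_0$ involves only energies up to $\Lambda^2$.

\begin{proposition}\label{chains}
There is $K\ge3$ such that the following holds for each $b>0$ and all $N\ge N_0(b)$. Put $y=\pi N/2$, $\Lambda=2KN$, $I=[-\sqrt N,\sqrt N]$ and $Q(x)=V(y+x)-V(y)$. Then for every $k\in\N$ there is a real $Q$-chain on $I$ such that
\begin{equation}\label{chain}
\|g_j\|_{\mathscr C^1}\le e^{\Lambda}\Lambda^{2j}\quad(j\ge0),\qquad\|g_0-(x/\Lambda)^k\|_{\mathscr C^1}\le e^{-b\Lambda}.
\end{equation}
\end{proposition}

\begin{proof}
We suppose until Step 4 that $m$ does not depend on $\beta$. Let $f=f_{N,l}$ with $l\le N/2$, let $\beta\ge T$, and put $\eta=2\beta N/T$. We take $K$ so large that $|V|,|V_1|\le K^2N^2/4$ on $[-2N,2N]$; it will be increased below, independently of $\beta$. All spectral parameters satisfy $|\lambda|\ge K^2N^2$, and $N$ is large.

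\vskip1mm\noindent
{\it Step 1: the resolvent is small on $J$.} For $\Im\lambda\ge N$, let
$$
v_\lambda=i\int_0^\infty e^{i\lambda t}U(t)f\,dt,\qquad v_{\bar\lambda}=\overline{v_\lambda}.
$$
By \eqref{Sig}, $v_\lambda$ is holomorphic in $\lambda$ and $\|v_\lambda\|_{\Sigma'}\le C/|\Im\lambda|$. On a unit interval $I'\subset[-2N,2N]$ one has $\|v\|_2\le C(\delta^{-1}\|v\|_{H^{-1}}+\delta^2\|v''\|_2)$ for $0<\delta\le1$. Any solution of
\begin{equation}\label{ode}
-v''+(V-\lambda)v=f
\end{equation}
therefore satisfies $\|v\|_2\le C(|\lambda|^{1/2}\|v\|_{H^{-1}}+|\lambda|^{-1}\|f\|_2)$ on $I'$. Applying this to the truncations in \eqref{defU} and to their differences, we see that $v_\lambda$ solves \eqref{ode} and that
\begin{equation}\label{vb}
\|v_\lambda\|_{L^2(I')}\le CN|\lambda|^{1/2}/|\Im\lambda|,\qquad\|v_\lambda\|_{H^2(I')}\le C|\lambda|^{3/2}.
\end{equation}

Now use Lemma \ref{peak} with $\Phi=e^{i\lambda t}\chi(t)\varphi(x)$, where $\varphi\in\mathscr D(J)$, and $\chi$ equals $1$ on $[0,T/2]$ and is supported in $]-1/|\lambda|,T[$. The times $t\ge T/2$ are controlled by \eqref{Sig}, and we obtain
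$$
\|v_\lambda\|_{H^{-m-1}(J)}\le C|\lambda|^me^{-T|\Im\lambda|/2}\qquad(N\le|\Im\lambda|\le\eta).
$$
Fix $x_0\in J$. Interpolation with \eqref{vb} gives, for some $\vartheta=\vartheta(m,T)>0$,
\begin{equation}\label{cd}
|v_\lambda(x_0)|+|v_\lambda'(x_0)|\le C|\lambda|^{m+2}e^{-\vartheta|\Im\lambda|}\qquad(N\le|\Im\lambda|\le\eta).
\end{equation}

\noindent
{\it Step 2: crossing the real axis.} Let $\Pi^\pm=\{|\lambda|\ge K^2N^2,\ |\Im\lambda|\le\eta,\ \pm\Re\lambda>0\}$. We claim that \eqref{ode} has solutions $v^\pm_\lambda$, holomorphic for $\lambda\in\Pi^\pm$, such that on $y+I$
\begin{align}
|v_\lambda^\pm|&\le CN|\lambda|^{-1/2}e^{\varepsilon(N+|\Im\lambda|)},\label{pm1}\\
|v_\lambda-v_\lambda^\pm|&\le C|\lambda|^{m+2}e^{-\vartheta|\Im\lambda|/2}\qquad\text{if }|\Im\lambda|\ge N.\label{pm2}
\end{align}
Here $\varepsilon=C_V/K$, with $C_V$ depending only on $V$, and we require $\varepsilon\le\min(1,\vartheta)/4$.

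For $\lambda\in\Pi^+$, let $v^+_\lambda$ be the solution with zero Cauchy data at $x_0$. If $h$ solves the homogeneous equation, $\mathcal E=|h'|^2+(\Re\lambda-V_1)|h|^2$ satisfies on $[-2N,2N]$, by \eqref{V1},
$$
|\mathcal E'|=\big|2\Re\big((V-V_1-i\Im\lambda)h\bar h'\big)-V_1'|h|^2\big|\le C\,\frac{N+|\Im\lambda|}{KN}\,\mathcal E .
$$
So $\mathcal E^{1/2}$ varies on this interval by a factor at most $e^{\varepsilon(N+|\Im\lambda|)}$. Variation of constants gives \eqref{pm1}, and \eqref{cd} gives \eqref{pm2}.

For $\lambda\in\Pi^-$, let $v^-_\lambda$ be the solution vanishing at $\pm2N$. As $\Re(V-\lambda)\ge|\lambda|/4\ge N^2$, the maximum principle gives $|v_\lambda^-|\le4/|\lambda|$. The difference $h=v_\lambda-v^-_\lambda$ satisfies $|h|''\ge N^2|h|$, so that $|h|\le C|\lambda|^{3/2}e^{-N^2/3}$ on $y+I$ by \eqref{vb}. The claim follows.

\vskip1mm\noindent
{\it Step 3: a chain for $f$.} Let $\tilde v_\lambda$ be $v^\pm_\lambda$ in $\Pi^\pm$ and $v_\lambda$ elsewhere. On $y+I$ put
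$$
g_j=-\frac1{2i\pi}\int_{|\lambda|=K^2N^2}(\lambda-V(y))^j\,\tilde v_\lambda\,d\lambda .
$$
By \eqref{ode}, this is a real $(V-V(y))$-chain. We bound $\tilde v_\lambda$ by \eqref{pm1} where $|\Im\lambda|\le N$, and by \eqref{vb} and \eqref{pm2} elsewhere. This gives $|g_j|\le e^N\Lambda^{2j}$. By the chain equation, the same bound with $e^{2N}$ in place of $e^N$ holds in $\mathscr C^1$, and in $H^2(I')$ for unit intervals $I'\subset y+I$.

Let $\sigma=\vartheta/(4m+12)$ and $R=e^{\sigma\eta}$. In the integral for $g_0$ we move the contour to $|\lambda|=R$. By \eqref{pm2}, the jumps across $\Im\lambda=\pm\eta$ contribute $O(R^{m+3}e^{-\vartheta\eta/2})=O(e^{-\vartheta\eta/4})$. For $\varphi\in\mathscr D(I')$ one has
\begin{equation}\label{parts}
\langle\tilde v_\lambda,\varphi\rangle=-\lambda^{-1}\langle f,\varphi\rangle+\lambda^{-1}\langle\tilde v_\lambda,H\varphi\rangle .
\end{equation}
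By \eqref{vb} and \eqref{pm1}, the mean of $\|\tilde v_\lambda\|_{L^2(I')}$ over $|\lambda|=R$ is at most $N^CR^{-1/2}(1+e^{2\varepsilon\eta}/R)$. If we also require $2\varepsilon\le\sigma$, we get $\|g_0-f\|_{H^{-2}(I')}\le e^{-\sigma\eta/3}$. Interpolation with the bound in $H^2$ yields
\begin{equation}\label{close}
\|g_0-f\|_{\mathscr C^1(y+I)}\le Ce^{2N-c\eta},\qquad\text{with $c>0$ independent of $\beta$}.
\end{equation}

\noindent
{\it Step 4: the case where $V\in\mathscr O_M$ and $m$ depends on $\beta$.} We must check that $\vartheta$, $K$ and $c$ can be chosen independently of $m$. All derivatives of $f$ are bounded by $1$, by Bernstein's inequality. Differentiating \eqref{ode} gives $\|v_\lambda\|_{H^{m+5}(J)}\le C|\lambda|^{(m+7)/2}$, so \eqref{cd} holds with $\vartheta=T/4$. We drop the requirement $2\varepsilon\le\sigma$, and iterate \eqref{parts} $\kappa$ times instead, with $\sigma(\kappa-1)\ge2$. Since $\|H^\kappa\varphi\|_2\le N^C\|\varphi\|_{H^{2\kappa}}$, this gives
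$$
\|g_0-f\|_{H^{-2\kappa}(I')}\le Ce^{-\vartheta\eta/4}+e^{-\eta}.
$$
The chain equation gives $\|g_0\|_{H^{2\kappa+4}(I')}\le e^{2N}$. Interpolating with exponent $1/2$, we recover \eqref{close}.

\vskip1mm\noindent
{\it Step 5: polynomials.} With $\tau=\tan(x/N)$ one has
$$
f_{N,l}(y+x)=(-\tau)^l\cos^N(x/N),\qquad(x/N)^k=(\arctan\tau)^k(1+\tau^2)^{N/2}\cos^N(x/N).
$$
The function $(\arctan\tau)^k(1+\tau^2)^{N/2}$ is bounded by $2^N$ for $|\tau|\le1/2$. Truncate its Taylor series at order $N/2$. This writes $(x/N)^k$ as $\sum_{l\le N/2}c_lf_{N,l}(y+x)$, with $\sum|c_l|\le4^N$, up to an error $(C/\sqrt N)^{N/2}$ in $\mathscr C^1(I)$. We form the same combination of the chains of Step 3 and multiply it by $(N/\Lambda)^k$. For large $\beta$, \eqref{close} gives \eqref{chain}.
\end{proof}

\section{From band-limited polynomials to holomorphic potentials}\label{s4}

We now show that \eqref{chain} forces $Q$ to be close to a holomorphic function. The letters $C$ and $c$ denote absolute constants in this section. We will often use the two-constants theorem, which bounds $\log|u|$, for $u$ holomorphic, by the integral of its boundary values against harmonic measure. Three lemmas are needed. The first is a local form of Bernstein's inequality.

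\begin{lemma}\label{bern}
Let $\Lambda,r,\ell>0$, $P\ge1$, and let $n\in\N$ satisfy $n\le\Lambda\ell$. Let $u$ be entire, with $|u(s)|\le e^{\Lambda(r+|s|)}$ on $\C$ and $|u(s)|\le P(1+|s|/\ell)^n$ on $[-r,r]$. Then
$$
|u(s)|\le2^nPe^{5\Lambda|s|}\quad(s\in\C),\qquad|u^{(k)}(0)|\le2^nP(14\Lambda)^k\quad(k\in\N).
$$
\end{lemma}

\begin{proof}
In the upper half of the disc $|s|\le r$, the function $u(s)(1-is/\ell)^{-n}$ is bounded by $2^nP$ on the diameter and by $e^{2\Lambda r}$ on the arc. The arc has harmonic measure at most $2|s|/r$, and $|1-is/\ell|^n\le e^{\Lambda|s|}$. This gives the first estimate there. The lower half is symmetric, and the case $|s|\ge r$ is clear. The second estimate follows from Cauchy's inequality on $|s|=k/(5\Lambda)$.
\end{proof}

To a $Q$-chain $(\gamma_j)$ with at most geometric growth in $j$ we attach
\begin{equation}\label{wave}
u(s,z)=\sum_{j\ge0}\frac{(-s^2)^j}{(2j)!}\,\gamma_j(z).
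\end{equation}
It is entire in $s$ and solves $u_{ss}=u_{zz}-Qu$, with $u(0,\cdot)=\gamma_0$ and $u_s(0,\cdot)=0$. In the complex domain, the interval of dependence of this wave equation may be bent.

\begin{lemma}\label{path}
Let $D$ be a real interval on which $Q$ is bounded, or a closed rectangle near which $Q$ and the chain are holomorphic. Suppose that $|Q((\zeta+\zeta')/2)|\le\mu(\zeta)\mu(\zeta')$ on $D\times D$, with $\mu\ge0$ continuous. Then, for each polygonal path $\Gamma\subset D$ from $z-s$ to $z+s$,
$$
|u(s,z)|\le\cosh\Big(\frac12\int_\Gamma\mu\,|d\zeta|\Big)\sup_\Gamma|\gamma_0| .
$$
\end{lemma}

\begin{proof}
The function $W(\zeta,\zeta')=u(\frac{\zeta'-\zeta}2,\frac{\zeta+\zeta'}2)$ satisfies $4W_{\zeta\zeta'}=Q(\frac{\zeta+\zeta'}2)W$. If $\prec$ denotes the order along $\Gamma$, d'Alembert's formula reads
$$
W(\zeta,\zeta')=\frac{\gamma_0(\zeta)+\gamma_0(\zeta')}2-\frac14\iint_{\zeta\prec\xi\prec\xi'\prec\zeta'}Q\Big(\frac{\xi+\xi'}2\Big)W(\xi,\xi')\,d\xi\,d\xi' .
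$$
The $k$-th term of its iteration is at most $(\frac12\int_\Gamma\mu\,|d\zeta|)^{2k}\sup_\Gamma|\gamma_0|/(2k)!$.
\end{proof}

The third lemma turns bounds which are exponential in $n$ into a polynomial bound for a jet of the potential.

\begin{lemma}\label{jet}
Let $n\ge2$, let $Q$ be holomorphic near $0$, and let $H=-\partial_z^2+Q$. Suppose that
$$
|(H^jz^k)(0)|\le e^{4n}(14n)^{2j}\qquad(0\le j,k\le n).
$$
Then the Taylor polynomial $Q^*$ of degree $n-2$ of $Q$ satisfies $|Q^*(z)|\le Cn^2$ for $|z|\le c$.
\end{lemma}

\begin{proof}
Let $\mathcal R(s,z)$ be the Riemann function, that is, the holomorphic solution near the origin of the Goursat problem $\mathcal R_{ss}=\mathcal R_{zz}-Q(z)\mathcal R$, $\mathcal R(s,\pm s)=1$. For $f$ holomorphic near $0$, put $S_f(s)=\frac12\int_{-s}^s\mathcal R(s,z)f(z)\,dz$. Two integrations by parts give $S_f''=-S_{Hf}$. Since $S_f(0)=0$ and $S_f'(0)=f(0)$,
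$$
S_f(s)=\sum_{j\ge0}(-1)^j(H^jf)(0)\frac{s^{2j+1}}{(2j+1)!}.
$$
Write $\mathcal R(s,s\tau)=\sum_is^i\mathcal R_i(\tau)$, where $\mathcal R_i$ is a polynomial of degree at most $i$. Taking $f=z^k$, we find
$$
\Big|\frac12\int_{-1}^1\mathcal R_i(\tau)\tau^k\,d\tau\Big|\le e^{4n}\frac{(14n)^{i+k}}{(i+k)!}\le e^{18n}\qquad(k\le i\le n).
$$
Expand $\mathcal R_i$ in Legendre polynomials; the moduli of the coefficients of the $k$-th one add up to at most $3^k$. It follows that the Taylor polynomial $\mathcal R^*$ of total degree $n$ of $\mathcal R$ has coefficients bounded by $e^{Cn}$. Moreover $\mathcal R^*(z,z)=1$, and restricting the equation to $s=z$ gives $Q^*(z)=(\mathcal R^*_{zz}-\mathcal R^*_{ss})(z,z)$. Hence $\mathcal R^*_{zz}-\mathcal R^*_{ss}-Q^*\mathcal R^*$ is at most $e^{Cn}$ on the unit bidisc. It vanishes to order $n-1$ at the origin, so that, by Schwarz's lemma,
\begin{equation}\label{defect}
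|\mathcal R^*_{zz}-\mathcal R^*_{ss}-Q^*\mathcal R^*|\le1\qquad(|s|,|z|\le2c)
\end{equation}
for a small absolute constant $c$.

We now select a point as in Zalcman's lemma \cite{Zal}. We may assume that $Q^*\not\equiv0$. Let $z_0$ maximize $(2c-|z|)^2|Q^*(z)|$ on $|z|\le2c$, and put $q=|Q^*(z_0)|$ and $\delta=c-|z_0|/2$. Then $|Q^*|\le4q$ for $|z-z_0|\le\delta$, whence $|Q^*|\ge q/2$ for $|z-z_0|\le\delta/10$. Let $m(t)$ be the maximum of $|\mathcal R^*|$ on the bidisc with center $(z_0,z_0)$ and radius $t$. By \eqref{defect} and Cauchy's inequalities,
$$
m(t)\le\tfrac12\,m(t+4/\sqrt q)+2/q\qquad\text{if }t+4/\sqrt q\le\delta/10.
$$
Iterating, we get $1=m(0)\le2^{-\lfloor\delta\sqrt q/40\rfloor}e^{Cn}+4/q$. Thus $\delta^2q\le Cn^2$, and $c^2|Q^*(z)|\le4\delta^2q\le Cn^2$ for $|z|\le c$.
\end{proof}

On a bounded interval, \eqref{chain} is informative only for degrees $k$ up to about $b\Lambda/\log\Lambda$. Lemma \ref{jet} then continues the potential over a distance of order $1/\log\Lambda$ only. We will therefore apply it about $\log\Lambda$ times, at complex points of increasing height, in such a way that no constant deteriorates from one step to the next.

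\begin{proposition}\label{rigid}
There is an absolute constant $C_*$ such that, for each $A\ge1$, there are $b$ and $\Lambda_0$ with the following property. Let $\Lambda\ge\Lambda_0$ and $L=(\log\Lambda)^2$, and let $Q:[-L,L]\to\R$ be measurable with $|Q|\le\Lambda^{3/2}$. Suppose that for every $k\in\N$ some real $Q$-chain satisfies \eqref{chain} on $[-L,L]$. Then there is a function $\widetilde Q$, holomorphic for $|z|<A$ and real on $]-A,A[$, such that
$$
|\widetilde Q|\le2C_*^2\Lambda^2,\qquad\Big|\int_0^x(Q-\widetilde Q)\Big|\le e^{-A\Lambda}\quad(-A<x<A).
$$
\end{proposition}

\begin{proof}
We choose successively $C_*$, $b$ and $\Lambda_0$ large; the constants $C$ and $c$ do not depend on $C_*$. Put
$$
M=C_*\Lambda,\quad a=C_*^2A,\quad r=5a,\quad n=\Big\lceil\frac{a\Lambda}{\log\Lambda}\Big\rceil,\quad\ell=\frac n\Lambda,\quad\varrho=\frac n{14M}.
$$
A quantity bounded by $e^{-b\Lambda+CMr}$ will be called {\it negligible}; it is then at most $e^{-b\Lambda/2}$.

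The letter $p$ stands for a polynomial of degree at most $n$. Let $\|p\|_z=\max_{|\zeta-z|\le\ell}|p(\zeta)|$ and $\|p\|_*=\min_{|z|\le2L}\|p\|_z$. Then
\begin{equation}\label{poly}
\|p\|_\zeta\le(1+|\zeta-z|/\ell)^n\|p\|_z .
\end{equation}
By Cauchy's inequalities on $|\zeta|=\Lambda$, the moduli of the coefficients of $p$ in the basis $(x/\Lambda)^k$ add up to at most $e^{2a\Lambda}\|p\|_*$. Combining the given chains linearly, we get $Q$-chains $(g_j[p])$ with
\begin{equation}\label{gp}
\|g_j[p]\|_{\mathscr C^1}\le e^{3a\Lambda}\Lambda^{2j}\|p\|_*,\qquad\|g_0[p]-p\|_{\mathscr C^1}\le e^{(2a-b)\Lambda}\|p\|_* .
\end{equation}

\noindent
{\it Step 1: the chain $g_j=g_j[1]$.} For $|x|\le L-1$, its wave \eqref{wave} satisfies $|u(s,x)|\le e^{\Lambda(1+|s|)}$ on $\C$. By Lemma \ref{path}, it satisfies $|u(s,x)|\le2\exp(\Lambda^{3/4}|s|)$ on $[-1,1]$. Apply Lemma \ref{bern} four times, with $n=0$ and with $(\Lambda,r)$ replaced by $(5^i\Lambda,\Lambda^{-i/4})$ for $i=0,1,2,3$. Each application has $P=2\exp(\Lambda^{(3-i)/4})$ and provides the hypothesis of the next. The last one gives $|g_j|\le(C\Lambda)^{2j}$ for $j\ge1$. The chain equation and Landau's inequality on intervals of length $1/\Lambda$ then give $|g_j'|\le(C\Lambda)^{2j+1}$.

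\vskip1mm\noindent
{\it Step 2: an autonomous system.} Since $g_0$ is close to $1$, the function $g_1$ is weakly close to $Q$. This leads us to the system
\begin{equation}\label{sys}
\alpha_j'=\beta_j,\qquad\beta_j'=\alpha_1\alpha_j-\alpha_{j+1}\qquad(j\ge1)
\end{equation}
in the Banach space of complex sequences $Y=(\alpha_j,\beta_j)_{j\ge1}$ normed by
$$
\|Y\|=\sup_j\max\big(M^{-2j}|\alpha_j|,\,M^{-2j-1}|\beta_j|\big).
$$
Its vector field is polynomial. On the ball $\|Y\|\le3$ it is bounded by $12M$ and is $7M$-Lipschitz.

By Step 1, $G=(g_j,g_j')_{j\ge1}$ satisfies $\|G\|\le1/2$. It solves \eqref{sys} up to the terms $(Q-g_1)g_j$, and $Q-g_1=g_0''+Q(1-g_0)$ has a negligible primitive. After an integration by parts, $G$ thus solves the integral form of \eqref{sys} with a negligible error.

For real $x_0$ with $|x_0|\le L/2$, let $Y^{x_0}$ be the holomorphic solution of \eqref{sys} equal to $G(x_0)$ at $x_0$, and let $Q^{x_0}$ be its component $\alpha_1$. Let $(\gamma_j^{x_0}[p])_{j\ge0}$ be the $Q^{x_0}$-chain with the same Cauchy data at $x_0$ as $(g_j[p])_{j\ge0}$. It is obtained by solving a linear system. As long as $\|Y^{x_0}\|\le3$, this system has coefficients of size at most $CM$ for each of the norms
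\begin{equation}\label{lin}
\sup_{j\ge0}\Lambda_1^{-2j}\big(|\gamma_j|+|\gamma_j'|/M\big),\qquad\Lambda_1\in\{\Lambda,14\Lambda\}.
\end{equation}
By uniqueness, $\gamma_j^{x_0}[1]$ is the component $\alpha_j$ of $Y^{x_0}$ for $j\ge1$.

By Gronwall's lemma, $Y^{x_0}$ exists for real $x$ with $|x-x_0|\le5r$, and $\|Y^{x_0}(x)-G(x)\|$ is negligible there. Hence so is $\int_{x_0}^x(Q-Q^{x_0})$. Another integration by parts and Gronwall's lemma show that, on the same interval, $\gamma^{x_0}[p]-g[p]$ is a negligible multiple of $\|p\|_*$ in the norms \eqref{lin}.

\vskip1mm\noindent
{\it Step 3: induction on the height.} Let $h_0=1/(24M)$, and let $C_1$ be an absolute constant which will be fixed in (d) below. We say that $\mathcal P(h,x)$ holds if $Y^x$ continues along the segment $[x,x+ih]$ with $\|Y^x\|\le1$ and if, in case $h>h_0$, one has on this segment
$$
|\gamma_0^x[p](z)|\le e^{C_1n}\|p\|_z\qquad\text{for all }p.
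$$
The bound on the vector field shows that $\mathcal P(h_0,x)$ holds for $|x|\le L/2$.

\vskip1mm\noindent
{\bf Claim.} {\it Let $h=h_0$ or $\varrho\le h\le A$, and let $\delta=\min(h,\varrho)/2$. If $\mathcal P(h,x)$ holds for $|x-x_0|\le5r$, then $\mathcal P(h-\delta+\varrho,x_0)$ holds.}

\vskip1mm\noindent
We drop the superscript $x_0$ and write $\widetilde Q=Q^{x_0}$. Let $D$ be the rectangle $|\Re z-x_0|\le5r$, $0\le\Im z\le h$. On each vertical segment $[x,x+ih]$ of $D$, compare $Y$ and $\gamma[p]$ with $Y^x$ and $\gamma^x[p]$ by Gronwall's lemma; their data at $x$ differ negligibly, by Step 2. We find that $Y$ and $\gamma[p]$ continue along all these segments. They are therefore holomorphic near $D$, and on $D$
\begin{equation}\label{crude}
\|Y\|\le2,\qquad|\gamma_j[p]|\le Ce^{3a\Lambda+CMA}\Lambda^{2j}\|p\|_*\le e^{r\Lambda}\Lambda^{2j}\|p\|_* .
\end{equation}
In particular $|\widetilde Q|\le2M^2$ and $|\widetilde Q'|\le2M^3$. If $h>h_0$, we also have $|\gamma_0[p](z)|\le2e^{C_1n}\|p\|_z$ on $D$.

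Let $D'$ be the part of $D$ where $|\Re z-x_0|\le4r$, and call $t=t(z)=h-\Im z$ the {\it depth} of $z$. Seen from $z\in D'$, the base of $D$ has harmonic measure at least $t/(2h)$. Indeed, separation of variables shows that this measure differs from $t/h$ by at most $4(t/h)\sum_{k\ge1}e^{-k\pi r/h}$.

\vskip1mm\noindent
(a) {\it The difference $E=\gamma_0[p]-p$ is small below the top of $D$.} We prove that
\begin{equation}\label{err}
|E(z)|\le(\delta/5\ell)^{2n}\|p\|_z\qquad(z\in D',\ t(z)\ge\delta/2).
\end{equation}
Fix $z$ and normalize $\|p\|_z=1$. By \eqref{gp} and Step 2, $|E|\le e^{-b\Lambda/2}$ on the base.

If $h=h_0$, \eqref{crude} and the two-constants theorem give $|E(z)|\le2e^{r\Lambda-b\Lambda/16}$. This is enough, since $(\delta/5\ell)^{2n}\ge e^{-3a\Lambda}$.

If $h\ge\varrho$, let $z^*=\Re z+i(h+\ell)$. By \eqref{poly}, the function $E(\zeta)\,\ell^n(\zeta-z^*)^{-n}$ is bounded on $D$ by $3e^{C_1n}(3+t/\ell)^n$, where $t=t(z)$. On the base it is bounded by $e^{-b\Lambda/2}$. Hence
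$$
|E(z)|\le3e^{C_1n}(3+t/\ell)^{2n}e^{-b\Lambda t/(4h)}\le e^{(C_1+3)n}\,e^{(1-b/(4A))\Lambda t}.
$$
Here $\Lambda t\ge n/(56C_*)$ and $\delta/5\ell=1/(140C_*)$, so \eqref{err} holds for large $b$.

\vskip1mm\noindent
(b) {\it The factor $e^{r\Lambda}$ in \eqref{crude} can be reduced to $e^{3n}$.} On the base $|\widetilde Q|\le3\Lambda^{3/2}$, as one sees by comparing the means of $\widetilde Q$ and $Q$ over intervals of length $M^{-3}$. The two-constants theorem gives $|\widetilde Q|\le2M^2\Lambda^{-t/(4h)}$ in $D'$. Since $t$ is affine, Lemma \ref{path} applies in $D'$ with $\mu=\sqrt2\,M\Lambda^{-t/(8h)}$.

Let $z$ have depth $\delta$, with $|\Re z-x_0|\le1$, and let $0\le s\le r$. Take the path $\Gamma$ which descends from $z-s$ by $\min(s,\Im z)$, runs horizontally, and rises to $z+s$. Its horizontal part has depth at least $\min(s,h)$, so that
$$
\int_\Gamma\mu\,|d\zeta|\le\frac{CMh}{\log\Lambda}+CMs\,\Lambda^{-\min(s,h)/(8h)}\le\frac{CMA}{\log\Lambda}+CMr\Lambda^{-1/8}\le n .
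$$
By \eqref{err} and \eqref{poly}, $|\gamma_0[p]|\le2(1+2s/\ell)^n\|p\|_z$ on $\Gamma$. The wave attached to $\gamma[p]$ therefore satisfies
$$
|u(s,z)|\le2^{n+1}e^n(1+|s|/\ell)^n\|p\|_z\qquad(-r\le s\le r).
$$
Thanks to \eqref{crude}, Lemma \ref{bern} applies, and gives $|\gamma_j[p](z)|\le e^{3n}(14\Lambda)^{2j}\|p\|_z$. Let $z_1=x_0+i(h-\delta)$. Using the chain equation and Landau's inequality on a horizontal segment of length $1/M$, we obtain for all $j\ge0$
\begin{equation}\label{good}
|\gamma_j[p](z_1)|+|\gamma_j[p]'(z_1)|/M\le Ce^{3n}(14\Lambda)^{2j}\|p\|_{z_1}.
\end{equation}

\noindent
(c) {\it The jet of $\widetilde Q$ at $z_1$.} Let $\widetilde H=-\partial_z^2+\widetilde Q$ and $p=((z-z_1)/\ell)^k$, with $k\le n$. Then $\widetilde H^jp=\gamma_j[p]-\widetilde H^jE$. We use \eqref{err} and Lemma \ref{cauchy} on the disc $|z-z_1|\le\delta/2$. As $M\le n/\delta$, we get for $j\le n$
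$$
|\widetilde H^jE(z_1)|\le(10n^2/\delta^2)^j\,2^n(\delta/5\ell)^{2n}\le\Lambda^{2j}.
$$
With \eqref{good}, this gives $|\widetilde H^jp(z_1)|\le e^{4n}(14\Lambda)^{2j}$. Let $Q^*$ be the Taylor polynomial of degree $n-2$ of $\widetilde Q$ at $z_1$. Lemma \ref{jet}, applied in the variable $(z-z_1)/\ell$, shows that
$$
|Q^*(z)|\le C\Lambda^2\qquad(|z-z_1|\le c\ell).
$$
The point is that these constants do not involve $C_*$.

\vskip1mm\noindent
(d) {\it Continuation.} Let $\alpha_j^*=(-\partial_z^2+Q^*)^j1$ and $j_0=\lfloor n/4\rfloor$. By Lemma \ref{cauchy} and Cauchy's inequality, $|\alpha_j^*|\le(C\Lambda)^{2j}$ and $|(\alpha_j^*)'|\le(C\Lambda)^{2j+1}$ for $j\le j_0+1$ and $|z-z_1|\le c\ell/3$. This disc contains $[z_1,z_1+i\varrho]$, since $\varrho=\ell/(14C_*)$.

Let $Y^*$ have the components $(\alpha_j^*,(\alpha_j^*)')$ for $j\le j_0$, and $0$ for $j>j_0$. Then $\|Y^*\|\le1/2$, and $Y^*$ solves \eqref{sys} with an error of norm at most $M(C/C_*)^{2j_0+2}\le Me^{-n}$.

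At $z_1$, the components of $Y$ and $Y^*$ of index $j\le j_0$ agree. Indeed $\alpha_j=\widetilde H^j1$, so they involve derivatives of $\widetilde Q$ of order at most $2j-1\le n-2$. By \eqref{good} with $p=1$, the other components of $Y(z_1)$ have norm at most $Ce^{3n}(14/C_*)^{n/2}\le e^{-n}$. By Gronwall's lemma, $Y$ continues along $[z_1,z_1+i\varrho]$ with
$$
\|Y-Y^*\|\le2e^{-n}e^{7M\varrho}=2e^{-n/2},\qquad\text{hence}\qquad\|Y\|\le1.
$$
On this segment, \eqref{good}, \eqref{lin} and \eqref{poly} give
$$
|\gamma_0[p](z)|\le Ce^{3n+CM\varrho}\,2^n\|p\|_z\le e^{C_1n}\|p\|_z
$$
for an absolute constant $C_1$, which is thereby fixed. On $[x_0,z_1]$ we have $\|Y\|\le1$ by hypothesis and $|\gamma_0[p](z)|\le2\|p\|_z$ by \eqref{err}. The Claim is proved.

\vskip1mm\noindent
{\it Step 4: conclusion.} Each use of the Claim raises the height by at least $\varrho/2$ and shortens the base by $5r$ on each side. The height $A$ is reached after at most $1+2A/\varrho\le C\log\Lambda$ steps, and $r\log\Lambda=o(L)$. So $\mathcal P(A,x)$ holds for $|x|\le5r$. As in \eqref{crude}, $Y^0$ is then holomorphic, with $\|Y^0\|\le2$, for $|\Re z|\le5r$ and $0\le\Im z\le A$. It is real on the real axis, so it extends by reflection. By Step 2, $\widetilde Q=Q^0$ has the required properties.
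\end{proof}

\section{The potentials under which superoscillations persist}\label{s5}

We can now assemble the results of the three preceding sections.

\begin{theorem}\label{main}
For an admissible potential $V$, the following assertions are equivalent.
\begin{enumerate}
\item[\rm(i)] Superoscillations are weakly stable under $V$.
\item[\rm(ii)] For some $T>0$, the supershift \eqref{shift} holds locally uniformly on $[-T,T]\times\R$.
\item[\rm(iii)] For some $T>0$, whenever $G_N\to G$ in $A_1(\C)$, one has $U(t)G_N\to U(t)G$ locally uniformly on $[-T,T]\times\R$.
\item[\rm(iv)] $V=V_0+w'$, where $V_0$ is entire, real on $\R$ and $O(1+|z|^2)$ in each horizontal strip, and $w$ is superexponentially small.
\end{enumerate}
In that case, any $T$ with $T^2\limsup_{|x|\to\infty}|V(x)|/x^2<c_1^2$ will do, where $c_1$ is the constant of Theorem \ref{suff}. In particular $T$ is arbitrary if $V=o(x^2)$.
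\end{theorem}

\begin{proof}
The implications (iii) $\Rightarrow$ (ii) $\Rightarrow$ (i) are clear.

Assume (iv). As $V_0'(x)=O(x^2)$ at infinity, comparing the means of $V$ and $V_0$ over $[x,x+1/|x|]$ gives $V_0(x)-V(x)=O(|x|)$. Fix $A$ and let $y$ be real and large in modulus. The function $V_0-V(y)$ is $O(y^2)$ on the disc $|z-y|\le2A$ and $O(|y|)$ on its real diameter. By the two-constants theorem it is $o(y^2)$ for $|z-y|\le A$. So Theorem \ref{suff} applies whenever $q^2>\limsup|V(x)|/x^2$. This proves (iii) and the last assertions.

Assume now (i), which then also holds for $V(-x)$. Let $y_N=\pi N/2$ and $\langle N\rangle=1+|N|$ for $N\in\Z$. By \eqref{adm}, the function $Q$ of Proposition \ref{chains} satisfies $|Q|\le\Lambda^{3/2}$ on $[-L,L]$, so Proposition \ref{rigid} applies to it. Letting $A$ grow slowly with $|N|$, we obtain radii $A_N\to\infty$ and, for large $|N|$, functions $\widetilde V_N$ which are holomorphic for $|z-y_N|<A_N$ and real on the real axis, with
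$$
|\widetilde V_N|\le CN^2,\qquad\Big|\int_{y_N}^x(V-\widetilde V_N)\Big|\le e^{-A_N|N|}\quad(|x-y_N|<A_N).
$$
It remains to glue them. Let $P_N$ be the Taylor polynomial of degree $\lfloor A_N|N|\rfloor$ of $\widetilde V_N$ at $y_N$, and let $P_N=0$ for the finitely many remaining $N$. Then $|P_N(z)|\le CN^2e^{|N||z-y_N|}$ on $\C$. On discs of fixed radius about $y_N$, the difference $P_N-\widetilde V_N$ is superexponentially small in $N$. So is $P_N-P_{N'}$ when $N-N'$ is bounded, by the two-constants theorem applied to its primitive. Put
$$
\Theta_N(z)=\frac1{\sqrt\pi}\int_{-\infty}^{\sqrt{\langle N\rangle}(z-y_N)}e^{-\xi^2}d\xi,\qquad V_0=\sum_{N\in\Z}(\Theta_N-\Theta_{N+1})P_N .
$$
One has $|\Theta_N(z)-1_{\{\Re z>y_N\}}|\le\exp\big(-\langle N\rangle\Re[(z-y_N)^2]\big)$, so that $\sum(\Theta_N-\Theta_{N+1})=1$ and
$$
V_0-P_{N'}=\sum_{N\in\Z}(\Theta_N-\Theta_{N+1})(P_N-P_{N'}).
$$
Fix $\rho$, let $|z-y_{N'}|\le\rho$, and let $R$ be large in terms of $\rho$. A term with $|N-N'|>R$ is at most $C\langle N'\rangle^2\exp(-\langle N\rangle(N-N')^2/2)$. This shows that $V_0$ is entire. Since $\langle N\rangle|N-N'|\ge|N'|$ for these terms, they add up to $O(\langle N'\rangle^2e^{-R|N'|/2})$. In the other terms $|\Theta_N-\Theta_{N+1}|\le e^{O(\langle N'\rangle)}$, so they are superexponentially small.

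As $R$ is arbitrary, $V_0-P_{N'}$ is superexponentially small for $|z-y_{N'}|\le\rho$. Hence $V_0=O(1+|z|^2)$ in each strip, and the integrals of $V-V_0$ over subintervals of $[x,x+1]$ are superexponentially small in $x$. We add to $V_0$ a multiple of $e^{-z^2}$ so that $\int_\R(V-V_0)=0$, and take $w(x)=\int_{-\infty}^x(V-V_0)$, the integrals being improper. This is (iv).
\end{proof}

The criterion is easy to test, as the following three cases show.

\begin{corollary}\label{cor}
Let $V$ be admissible.
\begin{enumerate}
\item Suppose that, for each $A$, the potential extends holomorphically, with at most exponential growth, to some set $\{|\Re z|>R_A,\ |\Im z|<A\}$. Then superoscillations persist if and only if $V(z)=O(|z|^2)$ at infinity in each horizontal strip.
\item Let $V=\sum_{k\in\Z}a_k\,v(\cdot-k)$, where $v\in L^\infty$ is nonzero and has compact support in $]0,1[$. Then superoscillations persist if and only if $a_k$ is superexponentially small.
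\item If $V$ is periodic, they persist if and only if $V$ agrees almost everywhere with an entire function.
\end{enumerate}
\end{corollary}

\begin{proof}
The conditions are sufficient by the proof of (iv) $\Rightarrow$ (iii), which uses the decomposition of $V$ only near infinity.

For the converse, consider a function which is holomorphic and $e^{O(|y|)}$ on each disc of fixed radius about the real point $y\to\pm\infty$. If it has a superexponentially small primitive on a real segment of fixed length at $y$, then it is superexponentially small on those discs, by the two-constants theorem. In the first case we apply this to $V-V_0$. In the second we apply it to $V_0$ near the integers, where $V$ vanishes; it follows that $a_k\int_0^xv$ is superexponentially small for each $x\in[0,1]$. In the third, with $P$ a period, we apply it to $V_0(\cdot+P)-V_0$. Then $V_0(\cdot+kP)$ converges, as $k\to\infty$, to an entire function, which equals $V$ almost everywhere.
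\end{proof}

\begin{remark}
The first case gives the examples of the introduction. Indeed, $\cos\big(z\log^\gamma(2+z^2)\big)$ has size $\exp\big((A+o(1))(2\log|x|)^\gamma\big)$ at $z=x+iA$ when $\gamma>0$, and $e^{-z}\sin z^2$ grows exponentially along $\Im z=1$. The third case is the setting of the question raised at the end of \cite{CSSY}. Since smooth periodic potentials belong to $\mathscr O_M$, the answer holds in the topology of $\mathscr D'$ used there.
\end{remark}

We turn finally to potentials which grow faster than $x^2$. The obstruction is now that a fast particle returns to the origin after an arbitrarily short time. This is also the reason for Yajima's theorem \cite{Yaj} that the fundamental solution is nowhere $\mathscr C^1$.

\begin{theorem}\label{anh}
Let $V$ be a real polynomial of even degree at least $4$, with positive leading coefficient. Let $G_N$ be trigonometric polynomials with frequencies in $[-1,1]$ which converge locally uniformly on $\R$ to $e^{i\omega x}$, where $\omega\in\R\setminus[-1,1]$. Then the sequence $U(t)G_N$ is unbounded in $\mathscr D'(\Omega)$ for every nonempty open set $\Omega\subset\R_t\times\R_x$.
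\end{theorem}

\begin{proof}
We may assume that $V\ge1$. Let $\lambda_0<\lambda_1<\cdots$ be the eigenvalues of $H$ and $e_j$ the real normalized eigenfunctions. The Bohr--Sommerfeld rule $\pi^{-1}\int(\lambda_j-V)_+^{1/2}=j+\frac12+o(1)$ implies that $\lambda_{j+1}-\lambda_j\to\infty$ (see \cite{Yaj}). As $\|e_j\|_1\le C\|V^{1/2}e_j\|_2\le C\lambda_j$, we have $U(t)f=\sum\langle f,e_j\rangle e^{-i\lambda_jt}e_j$ in $\mathscr S'(\R)$ for bounded $f$.

Let $\chi\in\mathscr D(\R)$ be nonnegative and nonzero. We first check that $\int\chi e_j^2\ge c\lambda_j^{-4}$; it is enough to consider large $j$. The function $\mathcal E=(e_j')^2+(\lambda_j-V)e_j^2$ satisfies $\mathcal E'=-V'e_j^2$. It is thus comparable to $\mathcal E(0)$ on any fixed interval. It is at most $C\mathcal E(0)$ on $\R$, since $xV'>0$ at infinity. The identity
$$
\int\chi\mathcal E=2\int\chi(\lambda_j-V)e_j^2+\frac12\int\chi''e_j^2
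$$
then gives $\int\chi e_j^2\ge c\,\mathcal E(0)/\lambda_j$. On the interval $\{V\le\lambda_j\}$ we have $(e_j')^2\le C\mathcal E(0)$, hence $e_j^2\le C\lambda_j^2\mathcal E(0)$. This bound remains true outside, where $e_j^2$ is convex and integrable. At least half of the mass of $e_j^2$ lies in $\{V\le2\lambda_j\}$, so $\mathcal E(0)\ge c\lambda_j^{-3}$, as required.

By the theorem of Ingham and Haraux \cite[Chapter 4]{KL}, exponentials with distinct real frequencies whose gaps tend to infinity form a Riesz sequence in $L^2$ of any bounded interval. Take a bounded biorthogonal family to $(e^{-i\lambda_jt})$ on a short interval, and convolve its $j$-th element with $e^{i\lambda_jt}\rho(t)$, where $\rho$ is a fixed mollifier. We obtain test functions $\psi_j$, supported in a prescribed interval, with $\int\psi_je^{-i\lambda_kt}dt=\delta_{jk}$ and $\|\psi_j\|_{\mathscr C^m}\le C_m\lambda_j^m$. We choose the supports so that $\psi_j\otimes\chi e_j$ is supported in a fixed compact subset of $\Omega$. Then
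$$
\langle U(t)G_N,\psi_j\otimes\chi e_j\rangle=\langle G_N,e_j\rangle\int\chi e_j^2 .
$$
If $U(t)G_N$ were bounded in $\mathscr D'(\Omega)$, we would get $|\langle G_N,e_j\rangle|\le C\lambda_j^C$ uniformly in $N$. The sequence $G_N$ would then be bounded in $\mathscr S'(\R)$, and would converge there to $e^{i\omega x}$. This is impossible, since its spectrum stays in $[-1,1]$.
\end{proof}

\begin{remark}
Two questions are not settled here. The first concerns potentials which are $O(x^2)$ but oscillate more than \eqref{adm} allows. Theorem \ref{suff} remains available for them, but our proof of the converse uses \eqref{adm} in Step 2 of Proposition \ref{chains} and through the bound $|Q|\le\Lambda^{3/2}$. The second is to find a necessary condition in dimension $d\ge2$. For $V(x_1,x_2)=v(x_1)$ with $v$ bounded and compactly supported, the products $F_N(x_1,\omega_1)F_N(x_2,\omega_2)$ persist by separation of variables, although $V$ has singularities at infinity. A criterion in higher dimension will have to take the directions of such singularities into account.
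\end{remark}

\end{document}
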